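# On the shape of nonarchimedean quadratic Lagrange spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quadratic Lagrange spectrum of a quadratic power series over $\mathbf F_q$ is a closed and bounded subset of $q^{\mathbf Z}\cup\{0\}$ which contains a Hall's ray. We prove that, up to a dilation, every such set is a spectrum. More precisely, together with the Hurwitz constant $q^{-m}$, one can prescribe arbitrarily which powers of $q$ strictly between $q^{-2m}$ and $q^{-m}$ are missing, all smaller powers being present. The exponent $2m$ is best possible for every $m$. We also determine, for every $m$, the greatest possible length of a gap, and we show that any $\lfloor m/1000\rfloor$ missing values can be prescribed, however far they lie below the Hurwitz constant.

## 1. Introduction

The classical Lagrange spectrum describes how well irrational real numbers can be approximated by rationals. It contains a half-line, discovered by Hall [4], and it has infinitely many gaps; see [3]. Parkkonen and Paulin [6] introduced quadratic Lagrange spectra, for which the approximants run through the modular orbit of a quadratic number and of its conjugate. The real case was pursued in [1, 5, 8]. We are concerned with the case of power series, which was treated by Parkkonen and Paulin [7] with Bruhat–Tits trees and by Bugeaud [2] with continued fractions.

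Fix a prime power $q$. Put $R=\mathbf F_q[Y]$, $K=\mathbf F_q(Y)$ and $\widehat K=\mathbf F_q((Y^{-1}))$, with the absolute value normalized by $|Y|=q$. Let $\alpha\in\widehat K$ be quadratic over $K$, with conjugate $\alpha^\sigma$, and put $\Theta_\alpha={\rm PGL}_2(R)\cdot\{\alpha,\alpha^\sigma\}$. For $f$ in $\widehat K\setminus(K\cup\Theta_\alpha)$, set
$$
c_\alpha(f)=\liminf_{\beta\in\Theta_\alpha,\ |\beta-\beta^\sigma|\to0}\ \frac{|f-\beta|}{|\beta-\beta^\sigma|}.
$$
The set ${\rm Sp}(\alpha)$ of values of $c_\alpha$ is the *quadratic Lagrange spectrum* of $\alpha$, and its maximum ${\rm Hw}(\alpha)$ is the *Hurwitz constant*. The spectrum consists of $0$ and of powers of $q$, so it is described by
$$
S(\alpha)=\{n\in\mathbf Z: q^{-n}\in{\rm Sp}(\alpha)\}.
$$
We call a set of integers *realizable* if it equals $S(\alpha)$ for some $\alpha$. Interval notation always refers to sets of integers.

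It is proved in [7], and again in [2], that ${\rm Hw}(\alpha)\le q^{-2}$ and that ${\rm Sp}(\alpha)$ has a Hall's ray. In other words, every realizable set is a cofinite subset of $[2,\infty)$. In the opposite direction, the first spectra with a gap were found in [7]. Bugeaud [2, Theorems 1.4 and 1.5] showed that $\min S(\alpha)$ can be any integer $m\ge2$ and, separately, that the number of gaps can be any positive integer. Our first theorem contains both statements and prescribes the entire spectrum.

**Theorem 1.1.** *Let $m\ge2$.*

(1) *Every set of integers with least element $m$ which contains $[2m,\infty)$ is realizable.*

(2) *This fails if $2m$ is replaced by $2m+1$. The set $\{m\}\cup[2m+1,\infty)$ is not realizable when $m$ is odd, and $\{m,m+1\}\cup[2m+1,\infty)$ is not realizable when $m$ is even.*

If $S$ is bounded below and contains all large integers, then (1) applies to $S+t$ for all large $t$. This characterizes the spectra up to dilation.

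**Corollary 1.2.** *Let $\Sigma$ be a bounded subset of $q^{\mathbf Z}\cup\{0\}$ which contains $0$ and all sufficiently small powers of $q$. For every sufficiently large integer $t$, there is a quadratic power series $\alpha$ with ${\rm Sp}(\alpha)=q^{-t}\Sigma$.*

Without dilation, the Hurwitz constant limits the length of every gap, independently of the period of $\alpha$.

**Theorem 1.3.** *If ${\rm Hw}(\alpha)=q^{-m}$, then two consecutive elements of $S(\alpha)$ differ by at most $m+2$ when $m$ is even, and by at most $m+1$ when $m$ is odd. For every $m\ge2$, this bound is attained by some $\alpha$.*

On the other hand, if the missing values are not too numerous, there is no restriction on their location.

**Theorem 1.4.** *Let $S$ be a set of integers with least element $m\ge2$. If $S$ omits at most $m/1000$ integers greater than $m$, then $S$ is realizable.*

The order of magnitude is optimal, since by Theorem 1.1 (2) one cannot replace $m/1000$ by $m$. The same construction shows that spectra are abundant.

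**Theorem 1.5.** *As $N\to\infty$, the number of realizable sets containing $[N,\infty)$ is at least $2^{N-O(N^{2/3})}$, and it is $o(2^N)$.*

All these results hold for every $q$, including $q=2$. They do not give a description of all realizable sets, and we have not determined the best constant in Theorem 1.4.

Section 2 translates the problem into the language of words. The restrictions, namely Theorems 1.3 and 1.1 (2), are proved in Section 3. Section 4 contains the proof of Theorem 1.1 (1), and Section 5 those of Theorems 1.4 and 1.5. Statements from [2] and [7] are numbered as in the arXiv versions.

## 2. Auxiliary lemmas on words of partial quotients

A *letter* is a nonconstant polynomial in $R$. A letter of degree one, or a word made of such letters, is called *linear*. The *weight* $\|w\|$ of a finite word is twice the sum of the degrees of its letters. For letters $a\ne b$, put
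$$
\delta(a,b)=\deg a+\deg b-\deg(a-b),\qquad \delta(a,a)=2\deg a .
$$
Then
$$
\min\{\deg a,\deg b\}\le\delta(a,b)\le2\min\{\deg a,\deg b\},
$$
with equality on the left if the degrees differ, and on the right if $a-b$ is constant.

Consider the two-sided word obtained by repeating the period of the continued fraction of $\alpha$. Let $\Omega$ be the finite set of its images under shifts, reversal, and the *twists* $(\omega_i)\mapsto(\gamma^{(-1)^i}\omega_i)$, where $\gamma\in\mathbf F_q^\times$. Let $L$ be the set of finite factors of the elements of $\Omega$. We use two known facts.

(I) An irrational power series lies in $\Theta_\alpha$ if and only if its partial quotients ultimately agree with some $\omega\in\Omega$. See [9, Theorem 1] and [2, Lemmas 2.1 and 2.5].

(II) Let $f=[a_0;a_1,\ldots]\notin K\cup\Theta_\alpha$. To compute $c_\alpha(f)$, it suffices to use the approximants $\beta=[a_0;a_1,\ldots,a_r,\omega_{r+1},\omega_{r+2},\ldots]$, with $\omega\in\Omega$ and $r\to\infty$. If $a_r\ne\omega_r$ and $j>r$ is the least index with $a_j\ne\omega_j$, then
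$$
-\log_q\frac{|f-\beta|}{|\beta-\beta^\sigma|}=\delta(a_r,\omega_r)+\|a_{r+1}\cdots a_{j-1}\|+\delta(a_j,\omega_j).
$$
See [2, Corollary 2.4 and Lemma 3.1].

A *match* in a word $y$ is an occurrence of a factor $awa'$ in $y$, together with a word $bwb'$ in $L$. Here $a,a',b,b'$ are letters and $w$ may be empty. We call $w$ the *core*, $bwb'$ the *model*, and
$$
\delta(a,b)+\|w\|+\delta(a',b')
$$
the *length* of the match. Let $\mu(y)$ be the supremum of the lengths of the matches in $y$. It is invariant under reversal.

If $a'=b'$ or $a=b$, the match can be prolonged by one letter, which increases its length. Since $\Omega$ is finite, (I) and (II) therefore give
$$
-\log_q c_\alpha(f)=\lim_{r\to\infty}\mu(a_ra_{r+1}\cdots).\tag{2.1}
$$

We picture a word on a line, each letter occupying a segment whose length is its weight. A match covers its core and adjacent segments of lengths $\delta(a,b)$ and $\delta(a',b')$. This corresponds to the common part of two geodesics in [7]. The points between consecutive letters are *cuts*. A match *crosses* a cut if $awa'$ has letters on both sides of it. Otherwise, it lies entirely on one side.

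The first lemma is a form of [2, Theorem 1.3]. We include a proof.

**Lemma 2.1.** *The set $S(\alpha)$ is the set of finite values of $\mu$ on two-sided periodic words.*

*Proof.* Such values lie in $S(\alpha)$ by (I) and (2.1). Conversely, let $n\in S(\alpha)$. There is a one-sided word $z$ all of whose tails satisfy $\mu=n$. Let $D$ be the largest degree of a letter in $L$. Replacing the letters of $z$ of degree greater than $D$ by $Y^{D+1}$ changes no lengths, so we may assume that $z$ uses finitely many letters.

Some word $V$ with $n+2$ letters, containing a match of length $n$, then occurs infinitely often. Choose a factor $VWV$ of $z$, and let $y$ be the two-sided word of period $VW$. Every factor of $y$ with at most $n+2$ letters occurs in $z$. A match with more letters could be shortened to one whose core has exactly $n$ letters, and whose length thus exceeds $n$. This is impossible, so $\mu(y)=n$. ∎

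**Lemma 2.2.** *Suppose that a match crosses a cut, and that its letters to the right of the cut form a factor of a two-sided word $z$, preceded there by the letter $\eta$. Let $\eta'$ be the letter of the model just before the cut. Then the part of the match to the right of the cut has length at most*
$$
\mu(z)-\delta(\eta,\eta')\le\mu(z)-1 .
$$
*The same holds with left and right exchanged.*

*Proof.* If the letters in question form $va'$, then $\eta va'$, with model $\eta'vb'$, is a match in $z$. ∎

In the next two lemmas, $x$ is a two-sided periodic word with $\mu(x)=m<\infty$. Single out a letter $\xi$ of $x$, write $x=x^-\xi x^+$, and put
$$
\phi(u)=\mu(x^-ux^+)
$$
for every finite word $u$. By Lemma 2.2, a match in $x^-ux^+$ either lies in $x^-$ or in $x^+$, and then has length at most $m$, or covers a length at most $m-1$ of each of them. We use this repeatedly.

**Lemma 2.3.** *We have $\phi(u)\in S(\alpha)$ and $\phi(u)\le\|u\|+2m-2$. If $u\in L$, then $\phi(u)\ge\|u\|+2$.*

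*Proof.* The inequalities are clear. There are arbitrarily long words $v$ which are both a prefix of $x^+$ and a suffix of $x^-$. If $v$ is long enough, then $v\notin L$, and the matches in $x^-ux^+$, like those in the word of period $uv$, are exactly the ones which occur in $vuv$. Apply Lemma 2.1. ∎

A nonempty word $M$ is a *marker* if exactly one element of $\Omega$ has $M$ as a factor starting at index $1$. The following lemma adapts the argument of [2, Theorem 4.3].

**Lemma 2.4.** *If $M$ is a marker and all letters in $L$ have degree at most $D$, then $S(\alpha)$ contains every integer $n\ge\|M\|+4D+2m+4$.*

*Proof.* Given a letter $b$, every integer in $[1,2\deg b]$ equals $\delta(a,b)$ for some $a\ne b$ with $\deg a\le\deg b+1$. Indeed, one can take $a$ of the form $Y^s$ or $b+Y^s$.

Let $\omega\in\Omega$ be determined by $M$, and write $n=h+\|M\|+h'$ with $h,h'\ge2D+m+2$. We can choose a factor $bwb'$ of $\omega$, with $w$ containing $M$, and letters $a\ne b$, $a'\ne b'$ of degree at most $D+1$, such that the resulting match extends exactly $h$ to the left of $M$ and $h'$ to its right.

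Consider any match in $x^-awa'x^+$. If its core contains this occurrence of $M$, then its model is read from $\omega$, so its length is at most $n$. Otherwise it fails to cross one end of $M$, and its length is at most
$$
\|M\|+\max\{h,h'\}+2(D+1)+m\le n.
$$
Thus $\phi(awa')=n$. ∎

## 3. Restrictions on the spectrum of an arbitrary $\alpha$

*Proof of the bound in Theorem 1.3.* By Lemma 2.1, there is a periodic word $x$ with $\mu(x)=m$. Define $\phi$ by taking for $\xi$ a letter of $x$ of maximal degree. Suppose that $n\in S(\alpha)$ and that $S(\alpha)$ does not meet $[n+1,n+m+1]$. We must show that $n+m+2\in S(\alpha)$ and that $m$ is even.

Call a finite word $u$ *good* if $\phi(u)\le n$, and *bad* otherwise. By Lemma 2.3, a bad word satisfies $\phi(u)\ge n+m+2$, and the empty word is good.

*Step 1. If $P$ is a linear letter, then $u$, $uP$ and $Pu$ are all good or all bad.*

If $u$ is good, Lemma 2.2 gives $\phi(uP)\le(n-1)+2+(m-1)$. If $uP$ is good, it gives $\phi(u)\le(n-1)+(m-1)$. The case of $Pu$ is symmetric.

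Call a good word of $L$ *terminal* if all its extensions in $L$ by one letter, on either side, are bad. Good words of $L$ have weight at most $n-2$. Hence there are finitely many of them, and each is a factor of a terminal word.

*Step 2. If $C$ is terminal, there is a letter $P$ with $\deg P\ge2$, $CP\in L$ and $\|CP\|=n+2$, such that $\phi(YCP)=n+m+2$. Moreover, some match in $x^-YCPx^+$ has $CP$ in its core and covers a length $m-1$ of $x^+$.*

Let $d^-$ and $d^+$ be the least degrees of the letters which extend $C$ in $L$ on the left and on the right. Both are at least $2$ by Step 1. For $1\le i<d^-$ and $1\le j<d^+$, we have
$$
\|C\|+i+j\le\phi(Y^iCY^j)\le\|C\|+2\max\{i,j\}+m-1.\tag{3.1}
$$
Indeed, matches crossing both ends of $C$ exist, and they have core $C$ and length $\|C\|+i+j$. Any other match misses $x^-Y^i$ or misses $Y^jx^+$.

Assume for the moment that $d^+\le d^-$, and choose $P$ of degree $d^+$ with $CP\in L$. If $\|CP\|\ge n+3$, there is an $i$ with $1\le i<d^+$ and $\|C\|+2i\in\{n+1,n+2\}$. Then (3.1) puts $\phi(Y^iCY^i)$ in $[n+1,n+m+1]$, which is impossible. So $\|CP\|\le n+2$.

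In $x^-YCPx^+$, a match which crosses both ends of $C$ covers a length exactly $1$ to the left of $C$, because $d^-\ge2$. Its length is thus at most
$$
1+\|CP\|+(m-1)\le n+m+2.
$$
Any other match has length at most $\|CP\|+m-1\le n+m+1$. But $YCP$ is bad by Step 1. Hence some match of the first kind attains the displayed bound, and all the assertions follow.

If $d^+<d^-$, then (3.1) with $i=d^+$ and $j=d^+-1$ now gives a value in $[n+1,n+m+1]$, which is impossible. The inequality $d^-<d^+$ is excluded symmetrically. So our temporary assumption always holds, and Step 2 is proved. In particular, $n+m+2\in S(\alpha)$.

*Step 3. The integer $m$ is even.*

Suppose that $m$ is odd, and let $C$ and $P$ be as in Step 2. Lemma 2.2 gives $m-1\le m-\delta(\xi,P)$. Thus $\xi$ is linear, and so is $x$. The match of Step 2 covers the even length $m-1$ of $x^+$, so the last letter of its model is linear too. Consequently, there is a linear word $\ell$ with
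$$
\|\ell\|=m-1,\qquad CP\ell\in L .
$$

Write $CP=uQv$, where $Q$ is a letter and $Qv$ is the shortest bad suffix. Lemma 2.3 gives $\|Qv\|\ge n-m+4$. Using Step 1, we obtain
$$
\|u\|\le m-2,\qquad \|Qv\ell\|\ge n+3,\qquad v\ell\ \text{is a good word of }L.\tag{3.2}
$$

Let $C_0$ be a good word of $L$ of maximal weight. It is terminal; let $P_0$ and $\ell_0$ be associated with it as above. For every terminal word $C$, (3.2) yields
$$
\|Q\|\ge n+3-\|C_0\|>\|P_0\|.\tag{3.3}
$$
For $C=C_0$, this shows that $v$ is nonempty, so the good word $v\ell_0$ ends with $P_0\ell_0$. Hence some terminal word has a factorization $C=sP_0\ell_0s'$. Among all such words and factorizations, choose one for which the sequence of degrees of $s$, read from right to left, is lexicographically least. A proper initial part of a sequence counts as smaller than the sequence.

Apply (3.2) to this $C$. The letter $Q$ does not lie in $P_0\ell_0$, by (3.3). It does not lie to the right of $\ell_0$, since $\|u\|<\|\ell_0\|$. Therefore $s=uQs_1$, and $v$ begins with $s_1P_0\ell_0$.

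Extend $v\ell$ to a terminal word $s_2v\ell s_3$. Since $\|s_2v\ell\|\le n-2<\|Qv\ell\|$, the word $s_2$ is empty or ends with a letter of degree less than $\deg Q$. Thus $s_2s_1$ is smaller than $s$ in our ordering, a contradiction. ∎

For the next two proofs, note that if the linear words of $L$ have at most $t$ letters, then
$$
\mu(y)\le2t+2\quad\text{for every linear word }y.\tag{3.4}
$$
Indeed, a core with $t$ letters forces $\delta(a,b)=\delta(a',b')=1$, and a shorter core gives a length at most $2(t-1)+4$.

*Proof that the bound in Theorem 1.3 is attained.* Write $m=2t+2$ or $m=2t+1$. Call a word *allowed* if it has no $t+1$ consecutive linear letters and, when $m$ is odd, no $t$ consecutive scalar multiples of $Y$. Form the period of $\alpha$ by concatenating all allowed words with at most $2t+1$ letters, each of degree at most $2m+2$, with the letter $Y^2$ after each word. Then every word of $L$ is allowed.

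Let $y$ be a two-sided linear word. If $m$ is even, any $t$ consecutive letters form a core, so $\mu(y)=m$ by (3.4). If $m$ is odd, any $t$ consecutive letters become allowed after a suitable constant is added to the last one. So $m\le\mu(y)\le2t+2$. If, moreover, all letters of $y$ equal $Y$, then cores have at most $t-1$ letters, and the length $2t+2$ would require a linear model with $t+1$ letters. In that case $\mu(y)=m$.

Now let $y$ have a nonlinear letter $P$. We claim that $\mu(y)\ge2m+2$. This is clear if $y$ has a letter of degree at least $2m+2$. Otherwise, let $u$ consist of $P$ and the $t$ letters on each side of it, so that $\|u\|\ge4t+4$. If $m$ is even, then $u\in L$ and $\mu(y)\ge4t+6=2m+2$. If $m$ is odd, adding suitable constants to the first and last letters of $u$ gives a model, and $\mu(y)\ge4t+4=2m+2$.

Thus $\min S(\alpha)=m$, and $S(\alpha)$ has no element strictly between $2t+2$ and $2m+2$. The difference $2m-2t$ is the bound of the theorem. ∎

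*Proof of Theorem 1.1 (2).* Suppose that $\min S(\alpha)=m$ and that $S(\alpha)$ does not meet $[m+2,2m]$. It suffices to show that the largest element of $S(\alpha)\cap\{m,m+1\}$ is even.

Let $\mathcal W$ be the set of finite factors of the periodic words $y$ with $\mu(y)\le m+1$, or equivalently with $\mu(y)\le2m$. The words of $\mathcal W\cap L$ have weight at most $m-1$.

The set $\mathcal W$ is closed under concatenation. Indeed, given $u,v\in\mathcal W$, extend $u$ to the left and $v$ to the right to words $U,V\in\mathcal W\setminus L$. A match in the word of period $UV$ crosses at most one junction between these blocks, so its length is at most $2m$ by Lemma 2.2.

Also, $\mathcal W$ contains every linear letter $P$. To see this, take a long factor $U$ of a periodic word with $\mu=m$. The word of period $UP$ then satisfies $\mu\le2(m-1)+2$.

So $\mathcal W$ contains all linear words, and $L$ has a longest linear word $w$, possibly empty, with $t$ letters and $2t\le m-1$. By (3.4), a linear periodic word containing $w$ has $\mu=2t+2$. Hence $2t+2\in S(\alpha)\cap\{m,m+1\}$.

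If $\mathcal W$ contained a nonlinear letter $Q$, it would contain $QwQ$. The letters adjacent to $w$ in $L$ are nonlinear, so $QwQ$ carries a match of length at least $2t+4\ge m+2$, which is impossible. Thus every periodic word with $\mu\le m+1$ is linear, and (3.4) shows that $2t+2$ is the largest element in question. ∎

## 4. Prescribing the top of the spectrum

This section proves Theorem 1.1 (1). As in the proof of [2, Theorem 1.4], the period of $\alpha$ lists all short blocks of a certain kind. Here the blocks are selected so that each prescribed value below $2m$ is governed by a single letter.

Let $S$ have least element $m$ and contain $[2m,\infty)$. We first assume that $m\ge3$ and $S\ne[3,\infty)$. The three remaining sets are treated at the end.

Let $n_1<\cdots<n_k$ be the elements of $S\cap[m+1,2m-1]$, so that $n_j\ge m+j$. Put $P_j=Y^j$ for $j\le\min\{k,m-2\}$. If $k=m-1$, then $m\ge4$, and we put $P_{m-1}=Y^2+Y$. The nonzero scalar multiples $P$ of $P_j$ are called *special*, and we set $\nu(P)=n_j$. They have zero constant term and satisfy
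$$
2\deg P+2\le m+\deg P\le\nu(P)<2m.\tag{4.1}
$$
Put $A_d=Y^d+1$ and $A=A_1$. These letters are not special. A finite word $v$ is *admissible* if $AvA$ satisfies the following conditions.

(i) The degrees of any two consecutive letters have sum at most $m$.

(ii) For each factor $bPb'$ with $P$ special, $\deg b+2\deg P+\deg b'\le\nu(P)$.

(iii) There is no factor $bPP'b'$ in which $\deg b=\deg b'=m-1$ and $P,P'$ are nonproportional linear letters.

Factors, twists and reversals of admissible words are admissible. So are concatenations of admissible words separated by $AAA$. By (4.1), the inequality in (ii) holds whenever $\deg b+\deg P+\deg b'\le m$. All letters of degree less than $m$ are admissible, and so are all two-letter words whose degrees have sum less than $m$.

**Lemma 4.1.** *Let $w=w_1\cdots w_r$ be admissible, where either $r\ge2$, or $r=1$ and $w_1$ is not special. There are positive integers $e,e'$ with $e+\|w\|+e'\ge2m$ such that $A_ewA_{e'}$ is admissible, $aw$ is admissible whenever $\deg a<e$, and $wa'$ is admissible whenever $\deg a'<e'$.*

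*Proof.* If $r=1$, take $e=e'=m-\deg w_1$. If $r\ge2$, take
$$
e=\max\{1,\,m-\deg w_1-\deg w_2\},\qquad e'=\max\{1,\,m-\deg w_{r-1}-\deg w_r\}.
$$
The required inequality is clear. Condition (iii) is preserved, because $e,e'<m-1$. If $e=1$, conditions (i) and (ii) at the left end follow from the admissibility of $w$. If $e>1$, they follow from $e+\deg w_1+\deg w_2=m$. The right end is treated in the same way. ∎

*Construction of $\alpha$.* Put $M=(A_2A)^{m+1}AA_2$ and $N=\|M\|+6m$. Here powers of words denote repetition. The period of $\alpha$ is the concatenation of the following admissible blocks, each followed by $AAA$:

- the word $M$, taken once;
- all nonempty admissible words with at most $m$ letters;
- the word $A_{m-2}\,Y\,A\,A_{m-1}$;
- the words $A_{m-1}A^jA_{m-1}$ and $A_{m-1}A^jA_2A_{m-2}$ for $1\le j\le N$, where $A^j$ stands for $j$ copies of $A$.

Every word of $L$ is admissible.

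The word $M$ is a marker. Indeed, its sequence of degrees begins and ends with $2$ and has no three consecutive $1$'s. So any occurrence of this sequence or of its reversal in the periodic word lies within one block. That block is $M$, since no other block has $m+2$ nonlinear letters. Finally, the sequence is not a palindrome, and a twist which fixes a letter is trivial.

*Values at least $2m$.* Let $x$ be the constant word with letter $Y^m$. Its matches have empty core and length $\deg b+\deg b'$, so $\mu(x)=m$.

For nonempty $u\in L$, a match in $x^-ux^+$ which crosses both ends of $u$ has length $\deg b+\|u\|+\deg b'$, where $bub'\in L$. The other matches have length at most $\|u\|+m-1$. Conditions (i) and (iii), together with our choice of blocks, give
$$
\phi(YA)=2m+1,\qquad\phi(A^j)=2m+2j-2,\qquad\phi(A^jA_2)=2m+2j+1
$$
for $1\le j\le N$. Thus $S(\alpha)$ contains $[2m,N]$. By Lemma 2.4 with $D=m-1$, it also contains $[N,\infty)$.

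*Values less than $2m$.* Let $y$ be a two-sided word with $\mu(y)<2m$. Its admissible factors have at most $m-2$ letters, because one with $m-1$ letters would be the core of a match of length at least $2m$.

Let $awa'$ be a factor of $y$ such that $w$ is nonempty and admissible, while $aw$ and $wa'$ are not. If Lemma 4.1 applied to $w$, we would have $\deg a\ge e$, $\deg a'\ge e'$ and $A_ewA_{e'}\in L$. This would give a match of length at least $2m$. Hence $w$ is a single special letter.

It follows that every letter of $y$ of degree less than $m$ is special, and that consecutive letters $a,a'$ satisfy $\deg a+\deg a'\ge m$. In case of equality, both are special, and the admissible model $(a+1)(a'+1)$ gives a match of length $2m$. Therefore $y$ has the following property.

$(*)$ *Every letter is special or has degree at least $m$, and the degrees of any two consecutive letters have sum greater than $m$.*

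Let $y$ now be any two-sided word with property $(*)$. By (i), the core of a match is empty or is one special letter $P$.

If the core is $P$, then $\deg b\le m-\deg P<\deg a$, and likewise on the right. The length is thus $\deg b+2\deg P+\deg b'\le\nu(P)$. Equality holds for a model $A_ePA_{e'}$ with $1\le e,e'\le m-\deg P$ and $e+e'=\nu(P)-2\deg P$. Such integers exist by (4.1).

If the core is empty, then $\deg b+\deg b'\le m<\deg a+\deg a'$, so we may assume that $\deg b'<\deg a'$. If $\deg a\ne\deg b$, the length is at most $m$. Otherwise $a$ is special, and the length is at most $2\deg a+(m-\deg a)\le\nu(a)$.

Thus $\mu(y)$ is the largest value of $\nu$ on the special letters of $y$, and it equals $m$ if there are none. In particular, $\phi(P_j)=n_j$. By Lemmas 2.1 and 2.3, we conclude that $S(\alpha)=S$.

*The three remaining sets.* The set $[2,\infty)$ is realized by $[0;\overline Y]$; see [7, Theorem 1.3] or [2, Theorem 5.1].

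For $\{2\}\cup[4,\infty)$, take as period the concatenation of the two-letter words $Y\,(Y+\gamma)$, for $\gamma\in\mathbf F_q$. Then $L$ consists of linear words and contains every linear letter. So $\mu(y)\ge4$ if $y$ has a linear letter, and $\mu(y)=2$ otherwise. Let $x$ be constant with letter $Y^2$. If $u\in L$ has $j$ letters, then $\phi(u)=2j+2$. For $j\ge2$, choose $u$ ending with the letters $Y+1$ and $Y$, and add $1$ to its last letter. The resulting word $u'$ is not in $L$, and $\phi(u')=2j+1$.

For $[3,\infty)$, take $\alpha=[0;\overline{Y,Y^2}]$. For every letter $a$, there is a letter $b\in L$ with $\delta(a,b)\ge2$, so $\mu\ge3$ on all two-sided words. The constant word $x$ with letter $Y^3$ has $\mu(x)=3$. If $u$ is a factor of the periodic word with $j\ge1$ letters, then $\phi(u)=3j+3$. Now add $1$ to the last letter of $u$, obtaining $u'$. The new letter is not in $L$, so it lies in no core. One finds $\phi(u')=\|u\|+2$ if $u$ begins with $Y$, and $\phi(u')=\|u\|+1$ if $u$ begins with $Y^2$. These values are $4,8,10,14,\ldots$ and $5,7,11,13,\ldots$, that is, all integers greater than $3$ and prime to $3$. This completes the proof of Theorem 1.1. ∎

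*Remark.* For $q\ge3$, the last example conflicts with Theorem 1.2 in the arXiv versions of [2] and [7], according to which a period of length at most $q-1$ forces ${\rm Hw}(\alpha)=q^{-2}$. The proof of [2, Proposition 5.2] does not take the twists into account. In fact, the argument above gives ${\rm Hw}(\alpha)\le q^{-3}$ whenever the period has both a linear and a nonlinear letter. We do not use that theorem.

## 5. Prescribing distant gaps

Let $S$ be a cofinite subset of $[m,\infty)$ with least element $m\ge1000$. Choose an integer $D>2m$ with $[D,\infty)\subset S$, and put
$$
G=[m,\infty)\setminus S,\qquad T=S\cap[m,10D].
$$
A *frame* for $S$ is a set $F\subset\mathbf Z$ with a period $\Lambda$, together with elements $s_n,t_n$ of $F$ for $n\in T$, such that the following conditions hold.

(F1) Consecutive elements of $F$ differ by at most $m/5$.

(F2) We have $t_n-s_n=\lfloor n/2\rfloor$, and the intervals $[s_n,t_n]$ are pairwise disjoint subsets of $[0,\Lambda)$.

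(F3) If $i<j$ are in $F$, then none of $2(j-i)$, $2(j-i)+1$, $2(j-i)+2$ is in $G$, unless the pair $(i,j)$ is a translate of some pair $(s_n,t_n)$ by a multiple of $\Lambda$.

(F4) For some even $e\in T$, exactly two elements of $F$ lie strictly between $s_e$ and $t_e$.

**Proposition 5.1.** *If $S$ has a frame, then $S$ is realizable.*

*Proof.* We construct $\alpha$ so that a longest match of length less than $D$ must begin and end at points of the frame. For each $n\in T$, a particular periodic word will be matched exactly from $s_n$ to $t_n$.

*Types.* List the pairs of positive integers in order of nondecreasing sum as $(\kappa_n,\lambda_n)$, for $n=m,m+1,\ldots$. Let $x_n$ be the two-sided word whose period consists of $\kappa_n$ letters $Y$ followed by $\lambda_n$ letters $Y+1$. Since $\kappa_n+\lambda_n\le2+\sqrt{2(n-m)}$, we have
$$
2(\kappa_n+\lambda_n)+1\le45+\frac{n-m}{20}\le\frac n{20}.
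$$
For $n\in T$, say that a word has *type $n$* if making all its letters monic turns it into a factor, or a shift, of $x_n$. Reversal preserves types. A factor of $x_n$ with at least $n/20$ letters displays a complete run of each letter, together with the letters bounding these runs. This gives the following rigidity property.

(R) *A word of type $n$ with at least $n/20$ letters has no other type. Up to scalar factors, it determines the letters which can precede or follow it in a word of type $n$.*

*Legal words.* We call the integers *cells*. To *place* a word is to lay its letters consecutively on the cells, a letter of degree $d$ occupying $d$ cells. The cells $s_n$ for $n\in T$, the cells $t_n$ for even $n\in T$, and their translates by multiples of $\Lambda$ are called *closed*. A placed word is *legal* if it obeys two rules.

(L1) No linear letter occupies a closed cell.

(L2) If a factor of type $n$ occupies exactly $[i,j]$, where $i,j\in F$ and $j-i\ge n/20$, then $s_n<i<j<t_n$ after translation by a multiple of $\Lambda$.

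Legality is preserved by twists and by passing to factors. A violation involves only linear letters. We also note the following consequence of (R).

(E) *If $vP$ has type $n$, where $P$ is a letter and $v$ has at least $n/20$ letters, then no suffix of a placed word ending with $v\,(P+1)$ violates* (L2).

Indeed, such a suffix $v'\,(P+1)$ would have some type $n'$, with at least $n'/20$ letters in $v'$. Applying (R) to the shorter of $v$ and $v'$, we find that $n=n'$ and that $P+1$ is proportional to $P$, which is false.

*Construction of $\alpha$.* Up to translation by multiples of $\Lambda$, there are finitely many legal placed words with at most $10D$ letters, all of degree at most $D$. Translate them by multiples of $\Lambda$ so that they follow one another, and put the two-letter word $M=Y^{D+1}\,Y^{D+2}$ after them, always leaving at least two free cells between neighbours. Fill the free cells with letters $Y^2$ and $Y^3$. Append further such letters so that the total number of cells is divisible by $\Lambda$.

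Take the result as the period of $\alpha$. The periodic word is legal as placed, and $M$ is a marker. Moreover:

- every word of $L$, or its reversal, has a legal placement;
- every word with a legal placement and at most $10D$ letters, all of degree at most $D$, lies in $L$.

*Step 1. Every two-sided word $y$ of type $n\in T$ satisfies $\mu(y)=n$.*

Consider a match in $y$. After a reversal if necessary, place its model legally, and let $I$ be the set of cells of its core. If $I\cap F$ is empty or has diameter less than $n/20$, then (F1) bounds the length by
$$
2\Bigl(\frac n{20}+\frac{2m}5\Bigr)+4\le n.
$$
Otherwise, (L2) shows that, after translation, $I\cap F$ lies strictly between $s_n$ and $t_n$. So does $I$, since $s_n,t_n\in F$. The linear word $awa'$ then lies in $[s_n,t_n]$. By (L1), an end letter on a closed cell contributes only $1$ to the length. By (F2), the length is again at most $n$.

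Conversely, place a factor $awa'$ of $y$ exactly on $[s_n,t_n]$. The word $w$ is legal by (F2) and (R). Put $b=Y^2$. Put $b'=Y^2$ if $n$ is even, and $b'=a'+1$ if $n$ is odd. Keeping $w$ in place, the word $bwb'$ is legal, by (E) in the odd case. It is the model of a match of length $n$.

Thus $T\subset S(\alpha)$. Lemma 2.4, applied with $x=x_m$, gives all integers from $8D+2m+18\le10D$ on. Hence $S\subset S(\alpha)$.

It remains to show that $\mu(y)\in S$ for every two-sided word $y$ with $\mu(y)<D$. Since $Y^D\in L$, all letters of such a word have degree less than $D$.

*Step 2. We have $\mu(y)\ge m$.*

Let $i<j$ be the two elements of $F$ given by (F4). Suppose that $y$ has a placement in which $[i,j]$ is not occupied exactly by a factor of a type $n$ with $n/20\le j-i$. The letters which meet the cells strictly between $s_e$ and $t_e$ then form a legal word of weight at least $e-2$. This word lies in $L$, so $\mu(y)\ge e\ge m$.

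If there is no such placement, then $y$ is linear, and each of its factors with $j-i+1$ letters has a type $n$ with $n/20\le j-i$. Two successive such factors share $j-i$ letters. By (R), the whole word $y$ has one type $n$, and Step 1 gives $\mu(y)=n\ge m$.

*Step 3. We have $\mu(y)\notin G$.*

Take a match of maximal length. After a reversal if necessary, place its model $bwb'$ legally. If $b$ or $b'$ has degree greater than $D$, replace it by $Y^D$, keeping the core in place. This affects neither legality nor length.

The placed word $bwa'$ is not legal. Otherwise it would lie in $L$ and be the model of a match at least as long, which could then be prolonged. Since $bw$ is legal, the letter $a'$ is linear and occupies a cell $j\in F$.

If $j$ is closed, then $b'$ is nonlinear and $\delta(a',b')=1$. If $j$ is not closed, a suffix of $bwa'$ violates (L2). By (E), the word $bw\,(a'+1)$ is then legal, and maximality forces $\delta(a',b')=2$.

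The symmetric argument applies to $a$, which occupies a cell $i\in F$ with $i<j$. Since $\|w\|=2(j-i-1)$, we get
$$
\mu(y)=2(j-i)+\varepsilon,
$$
where $\varepsilon$ is the number of cells among $i,j$ which are not closed. If the pair $(i,j)$ is a translate of $(s_n,t_n)$ by a multiple of $\Lambda$, this value is $n$, which lies in $S$. Otherwise it is not in $G$, by (F3).

Lemma 2.1 now gives $S(\alpha)=S$. ∎

*Proof of Theorem 1.4.* If $G=[m,\infty)\setminus S$ is empty, apply Theorem 1.1 (1). Otherwise $m\ge1000$, and we construct a frame greedily. Let $G'$ be the set of integers $k$ such that one of $2k$, $2k+1$, $2k+2$ lies in $G$. It has at most $m/500$ elements, all less than $D$.

Choose $\Lambda$ and the points $s_n,t_n$ as in (F2), so that the intervals $[s_n,t_n]$ and their translates by multiples of $\Lambda$ are at mutual distances at least $D$. Two consecutive points of this periodic configuration are at a distance $h\ge(m-1)/2$. Divide the segment between them into $\lceil h/(0.175m)\rceil$ equal parts. There are at least three parts, so each has length between $0.11m$ and $0.175m$.

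We replace the division points, one class modulo $\Lambda$ at a time, by integers at distance at most $m/100$ from them. Let $F$ consist of these integers and of the translates of the $s_n$ and $t_n$. Whatever the choices, (F1) holds, and distinct points are at least $0.09m$ apart. Also, $S$ contains an even integer $e\le m+2\,{\rm Card}\,G+1\le1.05m$. The segment from $s_e$ to $t_e$ is divided into exactly three parts, so (F4) holds.

At each stage, there are at least $m/50-1$ candidates, lying in a segment of length $m/50$. For each $k\in G'$ and each sign, at most one candidate $i$ is such that $i\pm k$ has already been chosen. This excludes at most $m/250<m/50-1$ candidates. Differences which are multiples of $\Lambda$ are at least $D$ and cause no trouble. Hence (F3) can be maintained throughout, and Proposition 5.1 applies. ∎

*Proof of Theorem 1.5.* Let $r\ge4$ be an integer, and put $p=r^2$ and $m=100p$. Let $B$ be the set of integers which are divisible by $r$ or lie within distance $r$ of a multiple of $p$. It is symmetric and consists of at most $3r$ classes modulo $p$. We claim that a cofinite subset $S$ of $[m,\infty)$ is realizable as soon as it contains every integer $2k+\varepsilon\ge m$ with $k\in B$ and $\varepsilon\in\{0,1,2\}$. Note that such a set contains $m$.

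Proceed as in the previous proof, with $\Lambda$ divisible by $p$. Choose $s_n$ congruent modulo $p$ to minus the remainder of $\lfloor n/2\rfloor$ on division by $r$. Then $s_n\in B$, and $t_n$ is divisible by $r$. Replace each division point by a nearest multiple of $p$, respecting the period $\Lambda$.

Conditions (F1), (F2) and (F4) hold as before, with $e=m$. Apart from the pairs exempted in (F3), the distance between two points of $F$ lies in $B$ or is at least $D$. So (F3) holds, and the claim follows.

The claim leaves us free to include or omit all but $O(r^2+N/r)$ of the integers in $[2,N)$. Taking $r=\lfloor N^{1/3}\rfloor$ gives the lower bound.

For the upper bound, fix $m_0\ge2$ and consider the $2^{N-2}$ subsets of $[2,\infty)$ which contain $[N,\infty)$, for large $N$. Those with least element greater than $m_0$ form a proportion $2^{1-m_0}$. By Theorem 1.3, any other realizable set meets every block of $m_0+2$ consecutive integers beyond $m_0$. The proportion of sets with this property tends to $0$ as $N\to\infty$. Since $m_0$ is arbitrary, the theorem follows. ∎
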